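\documentclass[a4paper,leqno,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{properties}[defn]{Properties}
\newtheorem{ex}[defn]{Example}
\newtheorem{defnprop}[defn]{Definition-Proposition}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thmwn}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\li}{\mathrm{Li}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dlog}{\mathop{d\log}}
\newcommand{\Lone}{\text{\pounds}_1}

\begin{document}

\title[The Additive Dilogarithm in positive Characteristic]
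{The Additive Dilogarithm with higher Modulus\\ in positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\"Unver computed the infinitesimal part of the Bloch group of $k[t]/(t^m)$ by means of additive
dilogarithms, when $k$ has characteristic zero, and when $m=2$ and $k=\overline{\F}_p$, $p\ge5$.
We solve the problem for all $m$ and all infinite perfect fields of odd characteristic.
We construct explicit solutions of the five-term equation out of Witt vectors and show that they give
an isomorphism
\[B\bigl(k[t]/(t^m)\bigr)^\circ\cong\bigoplus_{m<d\le pm}W_{b(d)}(k),\]
with explicit numbers $b(d)\le 2$. The pairing from which they are built also gives a formula for
$K_3(k[t]/(t^m),(t))$. Unlike in characteristic zero, the two groups agree only for $m=2$.
For $m=2$ and $p\ge 5$ we treat imperfect fields too, and so answer a question of \"Unver.
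\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a local ring and write $R^\flat=\{f\in R\mid f(1-f)\in R^\times\}$. The group $B_2(R)$ is generated by symbols
$[f]$, $f\in R^\flat$, subject to the five-term relations
\[[f]-[g]+\Bigl[\frac{g}{f}\Bigr]-\Bigl[\frac{1-f^{-1}}{1-g^{-1}}\Bigr]+\Bigl[\frac{1-f}{1-g}\Bigr]=0,\qquad f-g\in R^\times.\]
The \emph{Bloch group} $B(R)$ is the kernel of
\[\delta:B_2(R)\longrightarrow\Lambda^2R^\times,\qquad [f]\mapsto(1-f)\wedge f.\]
If $R$ is an infinite field, Suslin \cite{Su91} showed that $B(R)$ agrees up to torsion with $K_3^\ind(R)$, the quotient of
$K_3(R)$ by the image of Milnor $K$-theory. Over $\mathbb{C}$ the regulator on this group is given by the dilogarithm.

Now let $k$ be a field and $k_m=k[t]/(t^m)$, $m\ge2$. For a functor $F$ we write
$F(k_m)^\circ=\ker(F(k_m)\to F(k))$, which is a direct summand of $F(k_m)$. Additive analogues of the dilogarithm
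were studied by Cathelineau \cite{Ca88}, Bloch and Esnault \cite{BlEs03} and Goncharov \cite{Go04}.
In characteristic zero, \"Unver \cite{Un09} constructed functions $\ell i_{m,r}:B_2(k_m)\to k$, for $m<r<2m$, and proved that they give
\[K_3^\ind(k_m)^\circ\cong B(k_m)^\circ\cong k^{m-1}.\]

In characteristic $p>0$ the $K$-group is larger. For perfect $k$, Hesselholt and Madsen \cite{HeMa97} express it by big Witt vectors,
\[K_3(k_m)^\circ\cong\BW_{2m}(k)/V_m\BW_2(k)\]
(see \cite{St81}, \cite{Ai86} for earlier work in this degree). This group has length $2m-2$, so more functions are
needed. For $m=2$ and $p\ge5$, \"Unver \cite{Un11} found the missing one,
\[\ell i_2^{(p)}\bigl([s+as(1-s)t]\bigr)=a^p\Lone(s),\qquad \Lone(s)=\sum_{i=1}^{p-1}\frac{s^i}{i},\]
where $\Lone$ is the $1\frac12$-logarithm of Kontsevich \cite{Ko02}. He proved that $\ell i_{2,3}\oplus\ell i_2^{(p)}$
identifies $K_3(k_2)^\circ$ with $k\oplus k$ for $k=\overline{\F}_p$. As far as we know, nothing more was known about
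the Bloch group in characteristic $p$ (see the survey \cite{Un19}), and two questions remained.
What are the additive dilogarithms, and what is $B(k_m)^\circ$, for $m>2$? And does the theorem for $m=2$ extend to
$K_3^\ind$ over any field of characteristic $p\ge5$, as expected in \cite[\S3]{Un23}?
The formulas from characteristic zero are of little help with the first question, since the logarithms in them
have no meaning once $m\ge p$.

We replace the logarithm by Witt coordinates. Let $k$ be perfect and $p$ odd. Let $\sigma$ be the Frobenius of
$W=W(k)$ and $\nu$ the $p$-adic valuation. Lift a unit $u$ of $k[[t]]$ to $\tilde u\in W[[t]]$, write
$t\frac{d}{dt}\log\tilde u=\sum\tilde u_nt^n$ and put
\[u_x=\lim_{n\to\infty}\sigma^{-n}(\tilde u_{p^nx})\in W,\qquad x\in\Z[1/p],\ x>0.\]
Let $e(x)$ be the least integer $e\ge0$ with $p^{e-\nu(x)}x\ge m$, and let $\gamma(x,y)$ be $\frac1x$, $-\frac1y$ or
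$\frac12(\frac1x-\frac1y)$, according as $e(x)$ is less than, greater than or equal to $e(y)$. For an integer $d$ with $m<d\le pm$
and $f\in k[[t]]^\flat$ our dilogarithm is
\[\li_d(f)=\sum_{x+y=d}\gamma(x,y)\,(1-f)_x\,f_y,\]
where $x,y$ run through the positive elements of $\Z[1/p]$. Finally let $s(d)$ be $\nu(d)+1$, $\nu(d)$ or $\nu(d)-1$,
according as $d<2m$, $2m\le d<pm$ or $d=pm$, and let $b(d)$ be the minimum of $s(d)$ and of the numbers
\[\nu\Bigl(\frac{d}{xy}\Bigr)+\max\{e(x),e(y)\},\qquad x,y\in\N,\ x+y=d.\]
Our main result is the following.

\begin{thmwn}
Let $k$ be an infinite perfect field of odd characteristic $p$ and $m\ge2$. Modulo $p^{b(d)}W$, the value $\li_d(f)$ depends only on
$f$ modulo $t^m$ and satisfies the five-term relation. These functions induce an isomorphism
\[B(k_m)^\circ\stackrel{\simeq}{\longrightarrow}\bigoplus_{m<d\le pm}W_{b(d)}(k).\]
\end{thmwn}

For $p>2m$ we obtain $B(k_m)^\circ\cong k^m$, and the $\li_d$ reduce to the functions of \"Unver and Kontsevich.
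For smaller $p$ the answer is quite different from the one in characteristic zero. The group $B(k_m)^\circ$ is always killed by
$p^2$, its length is $O(\sqrt m)$ for fixed $p$, and it is just $k$ when $m$ is a power of $p$. It agrees with
$K_3(k_m)^\circ$ only for $m=2$. It was known that torsion in $R^\times$ can contribute to the kernel of
$K_3^\ind(R)\to B(R)$, see \cite{MiMo15}. Here the kernel turns out to be most of the group, if $m$ is large.

The second question has the following answer.

\begin{thmwn}
Let $k$ be any infinite field of characteristic $p\ge5$. Then $K_3^\ind(k_2)^\circ\cong B(k_2)^\circ$, and
$\ell i_{2,3}\oplus\ell i_2^{(p)}$ maps this group isomorphically onto $k\oplus k^p$.
\end{thmwn}

So the expectation is correct once the second component is replaced by its $p$-th root. Finite fields are dealt with in
remark \ref{finite}. We do not treat $p=2$, nor imperfect fields for $m>2$.

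As in \cite{St81}, we reach $K_3(k_m)$ through a relative $K_2$. On symbols we use the form $\log u\,\dlog v$, which goes back
to Bloch \cite{Bl75}. Defining a dilogarithm by lifting $f$ and evaluating an alternating form on $\delta[f]$ is the method of \"Unver.
What is new is the use of the coefficients of $t^{p^nd}$ in $\log\tilde u\,\dlog\tilde v$ for $n\to\infty$. We show that their
normalized limit satisfies the Steinberg relation modulo $p^{s(d)}$. The numbers $s(d)$ add up to $2m-2$, so by the
theorem of Hesselholt and Madsen no invariant has been missed.

The paper is arranged as follows.

In section 2 we introduce the coordinates $u_x$ and estimate them on the subgroups $1+t^rk[[t]]$.

In section 3 we define a residue pairing on units and prove the Steinberg relation for it. We show that the pairing is surjective,
and we evaluate it on the tensors which come from torsion in $k_m^\times$.

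In section 4 we deduce an explicit isomorphism $K_3(k_m)^\circ\cong\bigoplus_dW_{s(d)}(k)$.

In section 5 we construct the functions $\li_d$, prove the first theorem and derive the consequences mentioned above.

In section 6 we prove the second theorem.

The appendix states the results from algebraic $K$-theory on which we rely.

\numberwithin{equation}{defn}

\section{Witt Coordinates of Power Series}

The coordinates defined in this section are a form of the classical decomposition of $\BW(k)=1+tk[[t]]$ into copies of $W(k)$.
We prove the few facts about them that we need.

Throughout the paper $p$ is an odd prime and $\N=\{1,2,\ldots\}$. Until the end of section 5, $k$ is a perfect field
of characteristic $p$. We keep the notations $W$, $\sigma$, $\nu$, denote by $[a]\in W$ the Teichm\"uller lift of $a\in k$, and write
\[\theta=t\frac{d}{dt},\qquad U^r=1+t^rk[[t]],\qquad X=\{x\in\Z[1/p]\mid x>0\}.\]
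For $x\in X$ and $r\in\N$ let $e_r(x)$ be the least integer $e\ge0$ with $p^{e-\nu(x)}x\ge r$. It depends only on the
prime-to-$p$ part of $x$.

\begin{defnprop}\label{coord}
Let $u\in k[[t]]^\times$, let $\tilde u\in W[[t]]$ be a lift, and write $\theta\tilde u/\tilde u=\sum_{n\ge1}\tilde u_nt^n$. For $x\in X$ the limit
\[u_x=\lim_{n\to\infty}\sigma^{-n}(\tilde u_{p^nx})\in W\]
exists and is independent of the lift. The map $u\mapsto u_x$ is a homomorphism which is trivial on $k^\times$. For $x\in\N$ we have
$u_x\equiv\tilde u_x$ mod $p$.
\end{defnprop}

\begin{proof}
We may assume that all series have constant term $1$. If $z\in1+ptW[[t]]$, then $\log z\in ptW[[t]]$, so the coefficient of $t^n$ in
$\theta z/z$ lies in $pnW$. For $z=\tilde u(t)^p/\tilde u^\sigma(t^p)$ this says
\[\tilde u_{pn}\equiv\sigma(\tilde u_n)\mod pnW,\]
which gives the existence of the limit and the last statement. Taking for $z$ the quotient of two lifts gives the independence.
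The rest is clear.
\end{proof}

\begin{properties}\label{props}\hfill
\begin{enumerate}
\item[(i)] If $u=1-at^i$ with $a\in k$, then $u_i=-i[a]$.
\item[(ii)] If $u\in U^r$, then $\nu(u_x)\ge e_r(x)$. In particular $\nu(u_x/x)\ge\log_p(r/x)$.
\item[(iii)] Let $w\in\N$ be prime to $p$ and $\alpha\in W$. There is an element $E=E(\alpha,w)\in U^w$ with
$E_{wp^j}=\sigma^j(\alpha)$ for all $j\in\Z$, and $E_x=0$ for all other $x$.
\item[(iv)] The substitution $t\mapsto\lambda t$, $\lambda\in k^\times$, multiplies $u_x$ by $[\lambda]^x$.
\end{enumerate}
\end{properties}

\begin{proof}
Write $u\in U^r$ as $\prod_{i\ge r}(1-a_it^i)$ and take $\tilde u=\prod_{i\ge r}(1-[a_i]t^i)$. Then
\[\tilde u_n=-\sum_{i|n,\ i\ge r}i[a_i]^{n/i}.\]
This gives (i). A divisor $i\ge r$ of $wp^j$, with $w$ prime to $p$, satisfies $wp^{\nu(i)}\ge r$, hence $\nu(i)\ge e_r(w)$.
This gives (ii). For (iii) take the reduction of the Artin-Hasse series
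$\exp\bigl(\sum_{j\ge0}\sigma^j(\alpha)t^{wp^j}/(wp^j)\bigr)$, whose coefficients are in $W$ by the lemma of Dieudonn\'e and Dwork.
For (iv) use the lift $\tilde u([\lambda]t)$.
\end{proof}

\section{A Residue Pairing}

In this section we attach to two units of $k[[t]]$ a family of Witt vectors. The main point is the congruence \ref{steinberg}.

From now on we fix $m\ge2$ and write $e(x)=e_m(x)$. The letter $d$ always denotes an integer with $m<d\le pm$, and sums over $x+y=d$
run over $x,y\in X$. In such a sum either both $x$ and $y$ are integers, or $\nu(x)=\nu(y)<0$.

\begin{defn}\label{pairing}
For $u,v\in k[[t]]^\times$ we set
\[\langle u,v\rangle_d=\sum_{x+y=d}\frac{u_xv_y}{x}\in W[1/p].\]
The series converges, since for every $C$ only finitely many $x<d$ satisfy $\nu(x)\ge-C$. The pairing is bilinear, and
$t\mapsto\lambda t$ multiplies it by $[\lambda]^d$.
\end{defn}

One may think of $\langle u,v\rangle_d$ as the residue of the de Rham-Witt form $[t]^{-d}\log[u]\,\dlog[v]$. We only need the following
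elementary version of this.

\begin{lem}\label{limit}
Let $u\in U^1$ and $v\in k[[t]]^\times$, with lifts $\tilde u\in1+tW[[t]]$ and $\tilde v\in W[[t]]$. Write
$\log\tilde u\cdot\theta\tilde v/\tilde v=\sum\omega_nt^n$. Then
\[\langle u,v\rangle_d=\lim_{n\to\infty}p^n\sigma^{-n}(\omega_{p^nd}).\]
\end{lem}

\begin{proof}
We have $p^n\sigma^{-n}(\omega_{p^nd})=\sum\sigma^{-n}(\tilde u_{p^nx}\tilde v_{p^ny})/x$, where $x+y=d$ and $p^nx\in\Z$.
Here and in \ref{pairing} the term with index $x$ has valuation at least $-\nu(x)$. So modulo a given power of $p$ only finitely many
$x$ contribute, independently of $n$, and for each of them the term converges to $u_xv_y/x$.
\end{proof}

\begin{defn}\label{numbers}
We define
\[s(d)=\begin{cases}\nu(d)+1&\text{if }m<d<2m,\\ \nu(d)&\text{if }2m\le d<pm,\\ \nu(d)-1&\text{if }d=pm,\end{cases}\]
and we let $b(d)$ be the minimum of $s(d)$ and of the numbers
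\[b(x,y)=\nu(d)-\nu(x)-\nu(y)+\max\{e(x),e(y)\},\qquad x,y\in\N,\ x+y=d.\]
We have $b(x,y)\ge0$, because $e(x)\ge\nu(x)$ for $x<pm$ and $\nu(d)\ge\min\{\nu(x),\nu(y)\}$.
From $\nu((pm)!/m!)=m$ we get
\begin{equation}\label{sum}\sum_ds(d)=m+(m-1)-1=2m-2.\end{equation}
Finally we put $N=p^3m^2$.
\end{defn}

\begin{lem}\label{integral}
Let $u\in U^m$ and $v\in k[[t]]^\times$. Then $\langle u,v\rangle_d\in W$. If $u$ or $v$ lies in $U^N$, then $\langle u,v\rangle_d\in p^{s(d)}W$.
\end{lem}

\begin{proof}
By \ref{props}, (ii), we have $\nu(u_x/x)>-1$ for $x<pm$, hence the first statement. Notice that
$\log_p(N/pm)\ge\nu(d)+1\ge s(d)$. So $u\in U^N$ implies $\nu(u_x/x)\ge s(d)$, and $v\in U^N$ implies $\nu(v_y/y)\ge s(d)$.
It remains to observe that $\nu(u_xv_y/x)\ge\nu(v_y/y)$. For integers $x,y$ this follows from $u_x/x\in W$, and otherwise from $\nu(x)=\nu(y)$.
\end{proof}

\begin{thm}\label{steinberg}
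Let $f,g\in k[[t]]^\flat$ with $f\equiv g$ mod $t^m$. Then
\[\Bigl\langle\frac{1-f}{1-g},f\Bigr\rangle_d\equiv\Bigl\langle\frac fg,1-g\Bigr\rangle_d\mod p^{s(d)}W.\]
\end{thm}

\begin{proof}
Choose lifts $F,G\in W[[t]]$ with $F-G\in t^mW[[t]]$. Expanding in powers of $z-G$, we define an element of $W[1/p][[t]]$ by
\begin{equation}\label{H}
H=\int_G^F\log\Bigl(\frac{1-z}{1-G}\Bigr)\frac{dz}{z}
 =\sum_{1\le i<r}\frac{(-1)^{r-i}}{ir}\cdot\frac{(F-G)^r}{(1-G)^iG^{r-i}}.
\end{equation}
Its partial derivatives with respect to $F$ and $G$ are $\frac1F\log\frac{1-F}{1-G}$ and $\frac1{1-G}\log\frac FG$. Hence
\[\theta H=\log\Bigl(\frac{1-F}{1-G}\Bigr)\frac{\theta F}{F}-\log\Bigl(\frac FG\Bigr)\frac{\theta(1-G)}{1-G}.\]
Write $H=\sum H_nt^n$. By lemma \ref{limit} the difference of the two sides in the theorem is
\[\lim_{n\to\infty}p^{2n}d\,\sigma^{-n}(H_{p^nd}).\]
The second fraction in (\ref{H}) lies in $t^{mr}W[[t]]$. So only the pairs with $i<r\le p^nd/m$ contribute to $H_{p^nd}$, each with
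valuation at least $-\nu(ir)$.

If $d<2m$, then $i<r<2p^n$, and at most one of $i,r$ is divisible by $p^n$. Thus $\nu(ir)\le2n-1$.
If $d<pm$, then $i<r<p^{n+1}$ and $\nu(ir)\le2n$. If $d=pm$, then $i<r\le p^{n+1}$ and $\nu(ir)\le2n+1$.
In each case $\nu(p^{2n}dH_{p^nd})\ge s(d)$.
\end{proof}

\begin{defn}\label{Q}
Let $A=k_N$ and $I=t^mA$. We denote by $Q$ the quotient of $(1+I)\otimes_\Z A^\times$ by the subgroup generated by the elements
\[\St(f,g)=\frac{1-f}{1-g}\otimes f-\frac fg\otimes(1-g),\qquad f,g\in A^\flat,\ f-g\in I.\]
By \ref{integral} and \ref{steinberg} we have a homomorphism
\[\rho:Q\longrightarrow\bigoplus_dW_{s(d)}(k),\qquad u\otimes v\mapsto(\langle u,v\rangle_d)_d.\]
\end{defn}

\begin{prop}\label{onto}
The map $\rho$ is surjective.
\end{prop}

\begin{proof}
The target is killed by a power of $p$, so it is enough to prove surjectivity modulo $p$. Fix $d$ and $a\in k$, and take
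$u=1-at^{d-1}\in U^m$ and $v=1-t$. We have $u_x/x\in pW$ if $x\notin\Z$, and by \ref{props}, (ii), also if $x<d-1$.
Hence $\langle u,v\rangle_{d'}\equiv0$ for $d'<d$, and
$\langle u,v\rangle_d\equiv u_{d-1}v_1/(d-1)=[a]$ modulo $p$. These triangular vectors generate $\bigoplus_dk$.
\end{proof}

The next proposition accounts for the difference between $K_3$ and the Bloch group.

\begin{prop}\label{tor}
Assume that $k$ is infinite. Let $T\subset Q$ be the image of the kernel of $(1+I)\otimes A^\times\to\Lambda^2A^\times$. Then
\[\rho(T)\supset\bigoplus_dp^{b(d)}W_{s(d)}(k).\]
\end{prop}

\begin{proof}
Fix $w,w'\in\N$ prime to $p$, and put $q=p^{\max\{e(w),e(w')\}}$. For $\alpha,\beta\in W$ let $u=E(\alpha,w)$ and $v=E(\beta,w')$.
Then $u^q,v^q\in U^m$, and $u^q\otimes v+v^q\otimes u$ lies in $T$. The $d$-th component of its image is
\[q\sum_{x+y=d}\Bigl(\frac1x+\frac1y\Bigr)u_xv_y=\sum_{x+y=d}\frac{qd}{xy}\,u_xv_y.\]
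The terms with $x\notin\Z$ have valuation at least $\nu(d)+2$ and can be omitted. As $d$ varies, the remaining terms are indexed by the finite set
\[S=\{(i,j)\mid i,j\ge0,\ m<wp^i+w'p^j\le pm\}.\]
For $(x,y)=(wp^i,w'p^j)$ we have $u_xv_y=\sigma^i(\alpha)\sigma^j(\beta)$ and $\nu(qd/xy)=b(x,y)$.

We claim that the vectors $(\sigma^i(\alpha)\sigma^j(\beta))_{(i,j)\in S}$ generate the group $W^S$. Apply $\sigma^{-i}$ to
the coordinate $(i,j)$. The group they generate becomes the $W$-module generated by the vectors $(\sigma^{j-i}(\beta))_{(i,j)\in S}$.
The differences $j-i$ are pairwise distinct on $S$, since two distinct numbers in the interval $(m,pm]$ cannot have a power of $p$ as their ratio.
As $k$ is infinite, the corresponding powers of Frobenius are distinct automorphisms of $k$. So they are linearly independent, and the claim
follows from Nakayama's lemma.

Therefore $\rho(T)$ contains the subgroup $p^{b(x,y)}W_{s(d)}(k)$ of the $d$-th summand, for each of the above pairs $(x,y)$ with $x+y=d$.
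Every pair of positive integers with sum $d$ occurs for suitable $w,w'$.
\end{proof}

\section{$K_3$ of truncated Polynomial Rings}

We now show that $\rho$ is bijective and that it computes $K_3(k_m)^\circ$. Over finite fields this is a matter of counting. The following
lemma carries the result over to other fields. We write $\Gamma_m=\BW_{2m}/V_m\BW_2$, which is a connected unipotent algebraic group of
dimension $2m-2$ over $\F_p$.

\begin{lem}\label{algebraic}
Let $G$ and $H$ be smooth connected commutative affine algebraic groups over $\F_p$, with $\dim G>0$. Let $\varphi_k:G(k)\to H(k)$ be
homomorphisms which are natural in the infinite perfect field $k$. Then there are an integer $n\ge0$ and a homomorphism of algebraic groups
$\varphi':G\to H$ with $\Fr^n\circ\varphi_k=\varphi'$ on $G(k)$ for all $k$. Here $\Fr$ is the Frobenius of $H$.
\end{lem}

\begin{proof}
View the generic point $\eta$ of $G$ as a point with values in the perfect closure of $\F_p(G)$. For large $n$ the point
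$\Fr^n\varphi(\eta)$ is defined over $\F_p(G)$, so it is a rational map $\varphi'$ from $G$ to $H$. By naturality
$\Fr^n\varphi_k(g)=\varphi'(g)$ for each $g\in G(k)$ lying over $\eta$. Taking two independent generic points we find
$\varphi'(g+g')=\varphi'(g)+\varphi'(g')$. Hence $\varphi'$ is everywhere defined and is a homomorphism. An arbitrary $g\in G(k)$ is
the difference of $g+g'$ and $g'$, where $g'$ is a point over an extension field which is generic over $k$. Both lie over $\eta$, and the lemma follows.
\end{proof}

\begin{lem}\label{psi}
Assume that $k$ has more than five elements. There is a natural surjection $\psi:K_2(A,I)\to Q$ which sends the relative symbol
$\{u,v\}$, with $u\in1+I$ and $v\in A^\times$, to $u\otimes v$.
\end{lem}

\begin{proof}
The ring $D=\{(a,a')\in A\times A\mid a-a'\in I\}$ is local with residue field $k$. Consider the homomorphism
\[D^\times\otimes D^\times\longrightarrow Q,\qquad(a,a')\otimes(b,b')\mapsto\frac a{a'}\otimes b-\frac b{b'}\otimes a'.\]
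It sends $(1-f,1-g)\otimes(f,g)$ to $\St(f,g)=0$. So by \ref{A1} it factors through $K_2(D)$. For $u,u'\in1+I$ it
sends $\{(u,1),(1,u')\}$ to $u\otimes1+u'\otimes1=0$. By \ref{A2} it therefore induces a map on $K_2(A,I)$.
The relative symbol $\{u,v\}$ is the class of $\{(u,1),(v,v)\}$, and this goes to $u\otimes v$.
\end{proof}

\begin{thm}\label{K3}
Let $k$ be a perfect field of odd characteristic with more than five elements. Then the three maps
\[K_3(k_m)^\circ\stackrel{\partial}{\longrightarrow}K_2(A,I)\stackrel{\psi}{\longrightarrow}Q
\stackrel{\rho}{\longrightarrow}\bigoplus_{m<d\le pm}W_{s(d)}(k)\]
are isomorphisms. The substitution $t\mapsto\lambda t$ acts on the $d$-th summand by $[\lambda]^d$. The map
$K_3(k_N)^\circ\to K_3(k_m)^\circ$ is zero.
\end{thm}

\begin{proof}
We have the exact sequence
\[K_3(k_N)^\circ\longrightarrow K_3(k_m)^\circ\stackrel{\partial}{\longrightarrow}K_2(A,I)\longrightarrow K_2(k_N)^\circ,\]
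whose last term vanishes by \ref{A3}. Together with \ref{psi} and \ref{onto}, this shows that all three maps are surjective. So it is enough to
prove that $\varphi=\rho\psi\partial$ is injective.

By \ref{A3} the source of $\varphi$ is $\Gamma_m(k)$, naturally in $k$. If $k=\F_q$, source and target both have $q^{2m-2}$ elements, by (\ref{sum}).
Hence $\varphi$ is injective for finite $k$, and then for $k=\overline{\F}_p$. So the kernel of the homomorphism $\varphi'$ from lemma
\ref{algebraic} has no non-zero point over $\overline{\F}_p$. It then has none over any field, and $\varphi$ is injective in general.
\end{proof}

\section{The additive Dilogarithm with higher Modulus}

The pairing of section 3 is not alternating. We show that, modulo $p^{b(d)}$, its restriction to $U^m\times k[[t]]^\times$ extends to an
alternating form on $k[[t]]^\times$. Composition with $\delta$ gives the dilogarithms. Then we compute the Bloch group.

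\begin{defn}\label{c}
For $x,y\in X$ put
\[\gamma(x,y)=\begin{cases}1/x&\text{if }e(x)<e(y),\\ (1/x-1/y)/2&\text{if }e(x)=e(y),\\ -1/y&\text{if }e(x)>e(y).\end{cases}\]
Since $\gamma(y,x)=-\gamma(x,y)$, we obtain a homomorphism
\[c_d:\Lambda^2k[[t]]^\times\longrightarrow W[1/p],\qquad u\wedge v\mapsto\sum_{x+y=d}\gamma(x,y)u_xv_y.\]
\end{defn}

\begin{lem}\label{extend}
For $u\in U^m$ and $v\in k[[t]]^\times$ we have $c_d(u\wedge v)\equiv\langle u,v\rangle_d$ mod $p^{b(d)}W$.
\end{lem}

\begin{proof}
The difference $1/x-\gamma(x,y)$ is zero if $e(x)<e(y)$. Otherwise it is $d/xy$ or $d/2xy$, and
$\nu(u_x)\ge e(x)=\max\{e(x),e(y)\}$. So the corresponding term has valuation at least $b(x,y)$ if $x\in\Z$, and at least $\nu(d)+2$ if
$x\notin\Z$.
\end{proof}

\begin{defnprop}\label{li}
There is a well defined homomorphism
\[\li_d:B_2(k_m)\longrightarrow W[1/p]/p^{b(d)}W,\qquad[f]\mapsto c_d\bigl((1-\hat f)\wedge\hat f\bigr),\]
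where $\hat f\in k[[t]]$ is any lift of $f$. We call it the \emph{additive dilogarithm of modulus $m$ and weight $d$}.
\end{defnprop}

\begin{proof}
For $f,g\in k[[t]]^\flat$ we have
\begin{equation}\label{diff}
\delta[f]-\delta[g]=\frac{1-f}{1-g}\wedge f-\frac fg\wedge(1-g).
\end{equation}
So the independence of the lift follows from \ref{extend} and \ref{steinberg}. Every five-term relation over $k_m$ lifts to one over $k[[t]]$,
and the latter is killed by $\delta$.
\end{proof}

We can now prove the first theorem of the introduction.

\begin{thm}\label{main}
Let $k$ be an infinite perfect field of odd characteristic $p$ and $m\ge2$. On $B(k_m)^\circ$ the map $\li_d$ takes its values in
$W/p^{b(d)}W=W_{b(d)}(k)$, and
\[(\li_d)_d:B(k_m)^\circ\stackrel{\simeq}{\longrightarrow}\bigoplus_{m<d\le pm}W_{b(d)}(k)\]
is an isomorphism. In particular, an element of $B_2(k_m)^\circ$ is zero if it is killed by $\delta$ and by all the $\li_d$.
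\end{thm}

\begin{proof}
The maps $B_2(A)^\circ\to B_2(k_m)^\circ$ and $(\Lambda^2A^\times)^\circ\to(\Lambda^2k_m^\times)^\circ$ are surjective. Denote their kernels by
$B'$ and $\Lambda'$, and put $\overline Q=\Lambda'/\delta B'$. The snake lemma gives an exact sequence
\[B(A)^\circ\longrightarrow B(k_m)^\circ\stackrel{\Delta}{\longrightarrow}\overline Q\longrightarrow
\bigl(\Lambda^2A^\times/\delta B_2(A)\bigr)^\circ.\]
By \ref{A1} the last group is a quotient of $K_2(A)^\circ$, which is zero. By \ref{A4} the group $B(A)^\circ$ is naturally a quotient of
$K_3(A)^\circ$, so the first map is zero by theorem \ref{K3}. Hence $\Delta$ is bijective.

The group $\Lambda'$ is the image of $(1+I)\otimes A^\times$. Since five-term relations lift, $B'$ is generated by the differences
$[f]-[g]$ with $f-g\in I$. By (\ref{diff}) we therefore have $\overline Q=Q/T$, with $T$ as in proposition \ref{tor}.

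By \ref{extend} and \ref{integral}, the reduction of $c_d$ modulo $p^{b(d)}W$ factors through $\Lambda^2A^\times$, and on
$(1+I)\otimes A^\times$ it agrees with the $d$-th component of $\rho$. Thus $\rho(T)\subset\bigoplus_dp^{b(d)}W_{s(d)}(k)$, and by \ref{tor}
this is an equality. As $\rho$ is bijective, $(c_d)_d$ is an isomorphism from $\overline Q$ onto $\bigoplus_dW_{b(d)}(k)$.
Finally, $\Delta(\xi)$ is the class of $\delta(\hat\xi)$ for a lift $\hat\xi$ of $\xi$. Hence $c_d\circ\Delta=\li_d$.
\end{proof}

\begin{cor}\label{values}
In the situation of \ref{main} the following holds.
\begin{enumerate}
\item[(i)] If $p>2m$, then $b(d)=1$ for $m<d<2m$ and for $d=p$, and $b(d)=0$ otherwise. Thus $B(k_m)^\circ\cong k^m$.
\item[(ii)] If $m$ is a power of $p$, then $\li_{pm}:B(k_m)^\circ\to k$ is an isomorphism.
\item[(iii)] We have $b(d)\le2$, and $b(d)\le1$ unless $d$ is a power of $p$. If $m<p<2m$, then $b(p)=2$.
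\item[(iv)] There is a constant $C_p$, depending only on $p$, with $\sum_db(d)\le C_p\sqrt m$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $x+y=d<2m$, then $x$, $y$, $d$ are prime to $p$ and one of $x,y$ is less than $m$. So $b(x,y)=1=s(d)$.
If $x+y=p$, then $b(x,y)\ge1=s(p)$. If $d=pw$ with $2\le w\le m$, then $b(p,d-p)=0$. For all other $d$ we have $s(d)=0$.

(ii) Let $m=p^a$. Then $e(y)\le a=e(m)$ for all $y$, so $b(m,d-m)=\nu(d)-\nu(d-m)$. This is $0$ for $d<pm$ and $1$ for $d=pm$.
If $x+y=pm$, then $\nu(y)\le a$ and $e(x)\ge\nu(x)$, hence $b(x,y)\ge1$. Also $s(pm)=a\ge1$.

(iii) If $x,y\ge d/3$, then $px,py>m$. So $e(x)\le\nu(x)+1$ and $e(y)\le\nu(y)+1$, which gives
\[b(x,y)\le\nu(d)-\min\{\nu(x),\nu(y)\}+1.\]
We can choose such $x,y$ divisible by $p^{\nu(d)}$ if $d$ is not a power of $p$, and by $p^{\nu(d)-1}$ if it is.
If $m<p<2m$ and $x+y=p$, then $b(x,y)=2=s(p)$.

(iv) Fix $c\ge0$ with $p^c\le pm$, and put $\mu=m/p^c$. Let $q$ be the least power of $p$ with $q\ge\max\{p,\sqrt\mu\}$, and let $x$ be the least
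multiple of $p^cq$ with $x\ge m$. Suppose that $\nu(d)=c$ and $d\ge m+p^cq+m/q$. Then $y=d-x$ satisfies $\nu(y)=c$ and $qy\ge m$.
Hence $e(x),e(y)\le\nu(x)$ and $b(x,y)=0$. So at most $q+\mu/q+1$ numbers $d$ with $\nu(d)=c$ have $b(d)>0$. Since $\mu\ge1/p$,
this is at most $3p^{3/2}\sqrt\mu$. Now sum over $c$ and use (iii).
\end{proof}

\begin{cor}\label{compare}
In the situation of \ref{main}, the surjection $\kappa:K_3(k_m)^\circ\to B(k_m)^\circ$ of \ref{A4} is bijective if and only if $m=2$.
\end{cor}

\begin{proof}
By \ref{algebraic} and \ref{main}, the kernel of $\kappa$ is the group of $k$-points of an algebraic subgroup of $\Gamma_m$ of dimension
$\sum_d(s(d)-b(d))$.

Let $m\ge3$, and let $d=2p^c$ be the number of this form in $(m,pm]$. Then $c\ge1$ and $b(p^c,p^c)=e(1)-c$. If $d<2m$, this is at most $1$, while
$s(d)=c+1\ge2$. If $d\ge2m$, it is $0$, while $s(d)\ge1$. (For $d=pm$ notice that $m=2p^{c-1}$ forces $c\ge2$.) So the subgroup has
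positive dimension. Being unipotent, it has non-zero points over the perfect field $k$.

Let $m=2$. Then $\sum_db(d)=2$, by \ref{values}, (i) and (iii), and the subgroup is finite. To see that it has no non-zero points we may
assume $k$ algebraically closed. The kernel of $\kappa$ is stable under the substitutions $t\mapsto\lambda t$. The divisible group $k^\times$
acts trivially on this finite group. But by \ref{K3} it fixes no non-zero element of $K_3(k_2)^\circ$.
\end{proof}

\begin{ex}\label{classical}
Let $p>2m$. For $i<p$ let $\ell_i(u)\in k$ be the coefficient of $t^i$ in $\log(u/u(0))$. By \ref{coord} we have $u_i\equiv i\ell_i(u)$ mod $p$,
and the terms of $c_d$ with $x\notin\Z$ vanish modulo $p$. So for $m<d<2m$ the form $c_d$ is congruent to
\[\sum_{i=1}^{d-m}i\,\ell_{d-i}\wedge\ell_i\]
plus a form which factors through $\Lambda^2k_m^\times$ and is zero for $m=2$. Thus on $B(k_m)$ the function $\li_d$ is given by \"Unver's formula
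for $\ell i_{m,d}$. For $x+y=p$ we have $\gamma(x,y)\equiv1/x$ mod $p$, hence
\[c_p\equiv\frac12\sum_{i=1}^{p-1}i\,\ell_{p-i}\wedge\ell_i.\]
By \cite[\S3]{Un23} this means that $\li_p$ is the reduction to $k_2$, followed by $\ell i_2^{(p)}$.
\end{ex}

\section{Dual Numbers over arbitrary Fields}

In this section $m=2$, and $k$ is a field of characteristic $p\ge5$ with perfect closure $k'$. We first locate the Milnor symbols in
$K_3(k_2)^\circ$ and then descend from $k'$ to $k$. By \ref{A3} we have a natural decomposition
\[K_3(k_2)^\circ=\Omega^2_k\oplus\Gamma_2(k),\]
in which $\Omega^2_k$ is the kernel of the map to $K_3(k'_2)^\circ=\Gamma_2(k')$.

\begin{lem}\label{milnor}
The image of $K_3^M(k_2)^\circ$ in $K_3(k_2)^\circ$ is $\Omega^2_k$. Hence $K_3^\ind(k_2)^\circ=\Gamma_2(k)$.
\end{lem}

\begin{proof}
The image is generated by the symbols $\{1+at,u,v\}$. They vanish over $k'$, since $K_2(k_2')^\circ=0$. So the image is contained in $\Omega^2_k$.

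For the converse, consider $\mu(a,b,c)=\{1+at,b,c\}\in\Omega^2_k$, for $a\in k$ and $b,c\in k^\times$. It is natural in $k$, additive in $a$ and
multiplicative in $b$ and $c$. First let $k=\F_p(a,b,c)$ be a rational function field. Write
$\mu=\omega_0(b)+\omega_1(b)\wedge\dlog b$, where $\omega_0$ and $\omega_1$ involve only $da$ and $dc$. Multiplicativity gives
$\omega_0(bb')=\omega_0(b)+\omega_0(b')$ and $\omega_1(bb')=\omega_1(b)$. There is no non-trivial homomorphism from $\G_m$ to $\G_a$,
so $\omega_0=0$, and $\omega_1$ is independent of $b$. The same argument applies to $c$. Hence
\[\mu(a,b,c)=P(a)\dlog b\wedge\dlog c,\qquad P\in\F_p(a).\]
For indeterminates $x,y,z,c$ we have by \ref{A5}, (i),
\[\mu(zx,x,c)+\mu(zy,y,c)=\mu(z(x+y),x+y,c).\]
Comparing the coefficients of $dx$ and $dy$, we get $P(zx)/x=P(zy)/y$. So $P(a)=\epsilon a$ with $\epsilon\in\F_p$. The image of the Milnor symbol
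$2\{1+at,b,c\}$ in $\Omega^3_{k_2}$ under $\dlog$ is non-zero. Therefore $\epsilon\ne0$, by \ref{A5}, (ii).

Now let $k$ and $a,b,c$ be arbitrary. Over the rational function field $k(a',b',c')$ write $a=(a+a')-a'$, $b=bb'/b'$ and $c=cc'/c'$.
This expands $\mu(a,b,c)$ into eight terms whose arguments are algebraically independent over $\F_p$. Since $\Omega^2_k$ injects into
$\Omega^2_{k(a',b',c')}$, we obtain $\mu(a,b,c)=\epsilon a\dlog b\wedge\dlog c$. These forms generate $\Omega^2_k$.
\end{proof}

\begin{thm}\label{dual}
Let $k$ be an infinite field of characteristic $p\ge5$. Then we have isomorphisms
\[K_3^\ind(k_2)^\circ\stackrel{\kappa}{\longrightarrow}B(k_2)^\circ\xrightarrow{\ \ell i_{2,3}\oplus\ell i_2^{(p)}\ }k\oplus k^p.\]
\end{thm}

\begin{proof}
By \ref{classical} the second map is $\li_3\oplus\li_p$, computed over $k'$, and it takes values in $k\oplus k$. By lemma \ref{milnor} the
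group $K_3^\ind(k_2)^\circ$ injects into $K_3(k'_2)^\circ$. Over $k'$ both maps are bijective, by \ref{main} and \ref{compare}.
So the composition is injective over $k$. As $\kappa$ is surjective, it is bijective and the second map is injective. It remains to find the image
$S\subset k\oplus k$.

Define $\chi:\Lambda^2k_2^\times\to\Omega^1_k$ by
\[\chi(u\wedge v)=\ell_1(u)^p\dlog v(0)-\ell_1(v)^p\dlog u(0).\]
For $f=s+as(1-s)t$ we have $\ell_1(1-f)=-as$ and $\ell_1(f)=a(1-s)$. Thus
\[\chi(\delta[f])=a^p\bigl((1-s)^{p-1}-s^{p-1}\bigr)ds=d\bigl(a^p\Lone(s)\bigr).\]
Hence the differential of $\ell i_2^{(p)}(\xi)$ vanishes for $\xi\in B(k_2)$. This shows $S\subset k\oplus k^p$.

The subgroup $\Gamma_2(\F_p)\subset\Gamma_2(k)$ has order $p^2$. By naturality its image in $S$ is fixed by the Frobenius of $k'$, so this image is
$\F_p\oplus\F_p$. Applying $t\mapsto\lambda t$, we see that $S$ contains $(\lambda^3,0)$ and $(0,\lambda^p)$ for all $\lambda\in k$.
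The cubes generate the additive group of $k$, because $6\lambda=(\lambda+1)^3+(\lambda-1)^3-2\lambda^3$. Hence $S=k\oplus k^p$.
\end{proof}

\begin{rmk}\label{finite}
If $k$ is finite, then $K_3^\ind(k_2)^\circ=\Gamma_2(k)$ is the group of Galois invariants of $\Gamma_2(\bar k)$. So the isomorphism for
$\bar k$ restricts to an isomorphism $K_3^\ind(k_2)^\circ\cong k\oplus k$.
\end{rmk}

\appendix
\section{Results from algebraic $K$-Theory}

We state the results from the literature in the form in which they are used above.

\begin{thm}[\cite{vdK77}]\label{A1}
Let $R$ be a local ring whose residue field has more than five elements. Then the Steinberg symbol identifies $K_2(R)$ with the quotient of
$R^\times\otimes R^\times$ by the subgroup generated by the elements $(1-f)\otimes f$, $f\in R^\flat$.
\end{thm}

\begin{thm}[\cite{Ke78}, \cite{Lo78}]\label{A2}
Let $I$ be a proper ideal of a local ring $A$ and $D=A\times_{A/I}A$. Then $K_2(A,I)$ is naturally the quotient of
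$\ker(\mathrm{pr}_{2*}:K_2(D)\to K_2(A))$ by the subgroup generated by the symbols $\{(u,1),(1,u')\}$, $u,u'\in1+I$.
\end{thm}

In the references the subgroup is generated by cross-commutators, that is, by the Dennis-Stein symbols $\langle x,y\rangle$ with $x\in I\times0$ and
$y\in0\times I$ (see also \cite[III.5]{We13}). These are the same elements, since $xy=0$ implies
$\langle x,-y\rangle=\langle x,1-y\rangle=\{1-x,1-y\}$.

\begin{thm}[\cite{HeMa97}, \cite{HeMa01}]\label{A3}
Let $k$ be a field of odd characteristic $p$.
\begin{enumerate}
\item[(i)] If $k$ is perfect, then $K_2(k_m)^\circ=0$ and $K_3(k_m)^\circ\cong\BW_{2m}(k)/V_m\BW_2(k)$ for all $m$.
\item[(ii)] In general $K_3(k_2)^\circ\cong\Omega^2_k\oplus\BW_4(k)/V_2\BW_2(k)$.
\end{enumerate}
The isomorphisms are natural in $k$.
\end{thm}

Both statements are special cases of the natural exact sequence
\[\cdots\to\bigoplus_{i\ge1}\BW_i\Omega_k^{q+1-2i}\stackrel{V_m}{\longrightarrow}\bigoplus_{i\ge1}\BW_{im}\Omega_k^{q+1-2i}
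\longrightarrow K_q(k_m)^\circ\to\cdots\]
of \cite{HeMa01}. For (ii) one uses the $p$-typical decomposition of the big de Rham-Witt complex (\cite{HeMa01}, \cite[Theorem 1.11]{Ru07}). It gives
$\BW_2\Omega^j_k\cong\Omega^j_k\times\Omega^j_k$, and $V_2$ maps $\Omega^j_k$ isomorphically onto the second factor.

\begin{thm}[\cite{Su91}, \cite{MiMo15}]\label{A4}
Let $k$ be an infinite field of odd characteristic. There are surjections $\kappa:K_3(k_m)^\circ\to B(k_m)^\circ$ which factor through
$K_3^\ind(k_m)^\circ$. They are compatible with field extensions, with the projections $k_n\to k_m$ and with automorphisms of $k_m$.
\end{thm}

The references give, for every local ring $R$ with infinite residue field, a natural surjection from $K_3^\ind(R)$ onto the kernel of
\[B_2(R)\longrightarrow R^\times\otimes R^\times/\langle a\otimes b+b\otimes a\rangle.\]
For $R=k_m$ the target has the same infinitesimal part as $\Lambda^2R^\times$, because $1+tk_m$ is uniquely $2$-divisible.

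\begin{thm}\label{A5}
Let $k$ be an infinite field of odd characteristic.
\begin{enumerate}
\item[(i)] {\rm(\cite{vdK71})} There is an isomorphism $K_2(k_2)^\circ\cong\Omega^1_k$ which sends $\{1+at,b\}$ to $a\dlog b$.
\item[(ii)] {\rm(\cite{NeSu89})} The kernel of $K_3^M(k_2)\to K_3(k_2)$ is killed by $2$.
\end{enumerate}
\end{thm}

\end{document}
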